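\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Optimal covering estimates]{Optimal covering estimates for the Duffin-Schaeffer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E_n$ be the set of points of $\mathbb R/\mathbb Z$ within $\psi(n)/n$ of a reduced fraction with denominator $n$, and let $S_d=\sum_n(\psi(n)\varphi(n)/n)^d$. Li proved that the Duffin-Schaeffer conjecture is equivalent to the bound $\lambda(\bigcup_n\E_n)\gg\min\{S_1,1\}$. For $\psi\le1/2$, work of Koukoulopoulos, Maynard and Yang and of O'Reilly shows that the sets $\E_n^d$ leave uncovered a set of measure $O(S_d^{-1+\epsilon})$. We obtain the optimal order $O(1/S_d)$. For $d\ge2$ this holds for every $\psi\le1/2$. For $d=1$ it holds whenever $\psi(n)\le n^{-\theta}$ with a fixed $\theta>0$, with no regularity assumption, and in one further case. For general $\psi$ in dimension one the question remains open, and we show that the variance bound which would imply it is false. The main tools are two large sieve inequalities for Ramanujan sums that have no $Q^2$ term.
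\end{abstract}

\maketitle

\section{Introduction to the covering problem}

Our notation is as follows:
\begin{itemize}
\item $p$ is a prime, and $\varphi,\mu,\Lambda$ are the functions of Euler, M\"obius and von Mangoldt,
\item $\omega(n)$ is the number of distinct prime factors of $n$,
\item $c_q(k)=\sum_{\delta\mid(q,k)}\delta\mu(q/\delta)$ is the Ramanujan sum,
\item $\lambda_d$ is Lebesgue measure on $(\mathbb R/\mathbb Z)^d$, and $\lambda=\lambda_1$,
\item $n\sim N$ stands for $N\le n<2N$,
\item constants implied by $\ll$, $\gg$, $\asymp$, $O$ are absolute unless a subscript says otherwise.
\end{itemize}

\subsection{Li's inequality}
For a non-negative function $\psi$ on $\mathbb N$, define subsets of $\mathbb R/\mathbb Z$ by
\[
\E_n=\bigcup_{\substack{1\le a\le n\\(a,n)=1}}\Big(\frac{a-\psi(n)}n,\frac{a+\psi(n)}n\Big),
\]
and put
\[
Z_d=\bigcup_{n=1}^\infty\E_n^d,\qquad S_d=\sum_{n=1}^\infty\Big(\frac{\psi(n)\varphi(n)}n\Big)^d.
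\]
We write $Z=Z_1$ and $S=S_1$. Li \cite[Theorem 1.3]{Li} proved that the conjecture of Duffin and Schaeffer \cite{DS} is equivalent to the case $d=1$ of the inequality
\begin{equation}\label{li}
\lambda_d(Z_d)\gg_d\min\{S_d,1\}.
\end{equation}
For $d\ge2$ he deduced \eqref{li} from the theorem of Pollington and Vaughan \cite{PV}, see \cite[Theorem 3.2]{Li}. The case $d=1$ now follows from the theorem of Koukoulopoulos and Maynard \cite{KM}.

Li also asked how close $\lambda_d(Z_d)$ must be to $1$ when $S_d$ is large \cite[Section 9]{Li}. As is customary in the quantitative theory, \emph{we assume from now on that $0\le\psi\le1/2$}. Aistleitner, Borda and Hauke \cite{ABH} showed that the uncovered measure tends to zero when $d=1$, and their rate was improved in \cite{HVW}. The variance estimates of Koukoulopoulos, Maynard and Yang \cite[Theorem 2]{KMY} for $d=1$ (see also \cite{Vaz}) and of O'Reilly \cite[Theorem 2]{OR} for $d\ge2$ give
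\begin{equation}\label{known}
1-\lambda_d(Z_d)\ll_{d,\epsilon}S_d^{-1+\epsilon}\qquad(S_d\ge1).
\end{equation}
The following statement contains both \eqref{li} and \eqref{known} for such $\psi$. Its right hand side is read as $1$ if $S_d=\infty$.

\begin{Conjecture}\label{conj}
For each $d\ge1$ there is a constant $C_d$ such that
\[
\lambda_d(Z_d)\ge\frac{S_d}{S_d+C_d}
\]
for every $\psi:\mathbb N\to[0,1/2]$.
\end{Conjecture}

\subsection{Optimal estimates}
In dimension one we prove this for two classes of functions.

\begin{theorem}\label{one}
Let $0<\theta\le1$, and let $\psi:\mathbb N\to[0,1/2]$ satisfy one of the following:
\begin{itemize}
\item[(i)] $\psi(n)\le n^{-\theta}$ for all $n$;
\item[(ii)] $\psi$ is non-increasing on its support, and $\sum_n\psi(n)\le S/\theta<\infty$.
\end{itemize}
Then, with an absolute constant $C$,
\[
\lambda(Z)\ge\frac S{S+C/\theta}.
\]
\end{theorem}

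In case (i) both the support of $\psi$ and its values below $n^{-\theta}$ are arbitrary. In higher dimensions no hypothesis is needed.

\begin{theorem}\label{high}
Conjecture \ref{conj} is true for every $d\ge2$, with $C_d\ll2^d$.
\end{theorem}

The proofs use neither GCD graphs, nor a zero-one law, nor the results quoted above. Both theorems are optimal up to the constant.

\begin{Proposition}\label{sharp}
Let $0\le\theta<1$, let $N\ge2$ be an integer, and let $\psi$ be equal to $N^{-\theta}/2$ for $n\sim N$ and to $0$ elsewhere. Then $S\asymp N^{1-\theta}$ and $1-\lambda(Z)\gg1/S$. If $\theta=0$, then $S_d\asymp_dN$ and $1-\lambda_d(Z_d)\gg_d1/S_d$ for every $d$.
\end{Proposition}

Thus no finite value of $S_d$ forces full measure, so \cite[Conjecture 9.1]{Li} fails in every dimension. For $d\ge2$ and $\psi\le1/2$, the size of $S_d$ that forces $\lambda_d(Z_d)\ge\gamma$, which is the subject of \cite[Conjecture 9.2]{Li}, has exact order $1/(1-\gamma)$ as $\gamma\to1$.

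We do not prove Conjecture \ref{conj} for $d=1$ and general $\psi$. It would follow from a variance bound $O(S)$, that is, from \cite[Theorem 2]{KMY} with $\epsilon=0$. That bound is false.

\begin{theorem}\label{counter}
There are finitely supported functions $\psi:\mathbb N\to[0,1/4]$, constant on their supports and with $S$ arbitrarily large, such that
\[
\int_0^1\Big(\sum_n1_{\E_n}(x)-2S\Big)^2dx\gg S\log\log S.
\]
\end{theorem}

For small $S$ the sharp form of \eqref{li} can be given for all $\psi$. This is a short consequence of estimates in \cite{KMY,PV}.

\begin{Proposition}\label{small}
If $0<S\le1/16$, then
\[
0\le2S-\lambda(Z)\ll S^2\log\log(1/S).
\]
The order of the upper bound is attained for arbitrarily small $S$.
\end{Proposition}

\subsection{Large sieve method}
The Fourier coefficients of $1_{\E_n}$ are multiples of Ramanujan sums. The classical large sieve gives
\[
\sum_{k\sim X}\Big|\sum_{q\le Q}y_qc_q(k)\Big|^2\ll(X+Q^2)\sum_q\varphi(q)|y_q|^2,
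\]
which loses a power as soon as $Q$ exceeds $X^{1/2}$ by a power. We need $Q$ as large as $X$ and beyond.

\begin{theorem}\label{sieve}
Let $Q,X\ge1$ and $y_q\in\mathbb C$. Then
\begin{equation}\label{LS1}
\sum_{k\sim X}\Big|\sum_{q\sim Q}y_qc_q(k)\Big|^2\ll QX\sum_q|y_q|^2.
\end{equation}
If $X\ge2Q$, then also
\begin{equation}\label{LS2}
\sum_{k\sim X}\Big|\sum_{q\le Q}y_qc_q(k)\Big|^2\ll\frac{X\log X}{\log(X/Q)}\sum_q\varphi(q)|y_q|^2.
\end{equation}
\end{theorem}

The proof of \eqref{LS1} borrows an idea from the boson-fermion correspondence (see \cite[Chapter 14]{Kac}). There the modes $T$ of a certain vertex operator satisfy $T^*T+TT^*=1$, and so are bounded. We realize the matrix of Ramanujan sums inside a vertex operator with one variable for each prime power, and prove an averaged form of this relation. For Jacobi symbols, a dyadic large sieve without loss has recently been given in \cite{Quad}.

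The remaining sections are divided in this way:
\begin{itemize}
\item Section \ref{pre} collects the tools, and Sections \ref{ls1} and \ref{ls2} prove Theorem \ref{sieve}.
\item Sections \ref{dimone} and \ref{dimhigh} prove the covering estimates for $d=1$ and $d\ge2$.
\item Section \ref{ex} constructs the examples, and Section \ref{further} describes what is left open.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{Ramanujan sums}
Put
\[
c_{q,s}(k)=\sum_{\delta\mid(q,k)}\delta^s\mu(q/\delta),\qquad J_s(q)=q^s\prod_{p\mid q}(1-p^{-s}).
\]
We use the classical orthogonality of these sums in the following form.

\begin{lemma}\label{bessel}
For finitely supported $(a_k)$, $s>1$ and $N\ge2$,
\begin{align}
\sum_q\frac1{J_s(q)}\Big|\sum_ka_kc_{q,s}(k)\Big|^2&\le\zeta(s)\sum_kk^s|a_k|^2,\label{B1}\\
\sum_{q\le N}\frac1{\varphi(q)}\Big|\sum_{k\le N}a_kc_q(k)\Big|^2&\ll\log N\sum_kk|a_k|^2.\label{B2}
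\end{align}
\end{lemma}

\begin{proof}
Choose $k$ at random with probability $k^{-s}/\zeta(s)$. The exponents of different primes in $k$ are independent. For each $p$, the sequence $p^{js}1_{p^j\mid k}$ $(j\ge0)$ is a martingale with second moments $p^{js}$ and differences $c_{p^j,s}(k)$. Since $c_{q,s}(k)$ is multiplicative in $q$, the functions $c_{q,s}$ are orthogonal, with square norms $J_s(q)$. Bessel's inequality for $k\mapsto\zeta(s)k^sa_k$ gives \eqref{B1}.

For \eqref{B2}, take $s=1$ and use only integers with no prime factor above $N$. Then $\zeta(s)$ is replaced by $\prod_{p\le N}(1-1/p)^{-1}\ll\log N$.
\end{proof}

\subsection{Upper bounds}
To separate variables we use Sobolev's inequality
\begin{equation}\label{sob}
\sup_{T\le x\le4T}|F(x)|^2\ll\int_T^{4T}\big(|F(x)|^2+|xF'(x)|^2\big)\frac{dx}x\qquad(F\in C^1).
\end{equation}
We also use the classical bounds
\begin{equation}\label{zeta}
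1\ll|t\zeta(1+it)|\ll1+t^2\qquad(t\in\mathbb R).
\end{equation}

Write $\Delta_n=\psi(n)/n$ and $\rho_n=\varphi(n)\Delta_n$, so that $\lambda(\E_n)=2\rho_n$. The next two estimates are needed only for Proposition \ref{small}. Let
\[
D=\frac{\max\{n\psi(m),m\psi(n)\}}{(m,n)},\qquad L_t=\sum_{\substack{p\mid mn/(m,n)^2\\p>t}}\frac1p.
\]
The overlap estimate of \cite{PV}, as stated in \cite[Lemma 5.2]{KMY}, gives
\begin{equation}\label{pv}
\lambda(\E_m\cap\E_n)\ll\rho_m\rho_ne^{L_D}\qquad(m\ne n).
\end{equation}
A special case of \cite[Proposition 7.2]{KMY} is
\begin{equation}\label{kmy}
\sum_{m,n:\ D\le y,\ L_t\ge1}\rho_m\rho_n\ll e^{-t}y^{1/2}S^{3/2}\qquad(y,t\ge1).
\end{equation}

\subsection{Second moments}
Suppose that $\psi$ has finite non-empty support. Fix an even smooth function $w$, compactly supported in $(-1,1)$, with $0\le w\le1$ and $\int w=1$. For $n$ in the support of $\psi$, put
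\[
w_n(x)=\sum_{a\in\mathbb Z,\ (a,n)=1}w\Big(\frac{x-a/n}{\Delta_n}\Big),\qquad f_n=w_n-\rho_n.
\]
Then $0\le w_n\le1_{\E_n}$, the function $f_n$ has mean zero on $\mathbb R/\mathbb Z$, and
\[
\widehat{f_n}(k)=c_n(k)\Delta_n\widehat w(k\Delta_n)\qquad(k\ne0).
\]
Let $G(m,n)=\int f_mf_n=\int w_mw_n-\rho_m\rho_n$. Note that $|G(m,n)|\le\rho_m$.

The function $\sum_nw_n(x_1)\cdots w_n(x_d)$ vanishes outside $Z_d$ and has integral $S_d$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\lambda_d(Z_d)\ge\frac{S_d^2}{S_d^2+\sum_{s=1}^d\binom dsV_s},\qquad V_s=\sum_{m,n}(\rho_m\rho_n)^{d-s}G(m,n)^s.
\end{equation}

\begin{lemma}\label{reduce}
Let $\mathcal A$ be a subset of the support of $\psi$, and let
\[
\mathcal A_i=\{n\in\mathcal A:2^{-i-1}<\Delta_n\le2^{-i}\}\qquad(i\ge1).
\]
Suppose that $K,b_n>0$, and that for all $i\ge1$, $j\ge0$ and $y_n\in\mathbb C$,
\begin{equation}\label{hyp}
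\sum_{k\sim2^j}\Big|\sum_{n\in\mathcal A_i}y_nc_n(k)\Big|^2\le K(1+|i-j|)2^j\sum_{n\in\mathcal A_i}b_n|y_n|^2.
\end{equation}
Then for all $z_n\in\mathbb C$,
\[
\Big\|\sum_{n\in\mathcal A}z_nf_n\Big\|_2^2\ll K\sum_{n\in\mathcal A}b_n\Delta_n|z_n|^2.
\]
\end{lemma}

\begin{proof}
For each $k\sim2^j$ apply \eqref{sob}, with $T=2^j$, to the function
\[
x\mapsto\sum_{n\in\mathcal A_i}z_nc_n(k)\Delta_n\widehat w(x\Delta_n).
\]
Sum over $k$, and use \eqref{hyp} together with $|\widehat w(v)|+|v\widehat w'(v)|\ll\min\{1,1/v\}$. This gives
\[
\sum_{k\sim2^j}\Big|\sum_{n\in\mathcal A_i}z_n\widehat{f_n}(k)\Big|^2\ll K\frac{1+|i-j|}{2^{|i-j|}}\sum_{n\in\mathcal A_i}b_n\Delta_n|z_n|^2.
\]
Sum over $i$ by Minkowski's inequality, and then over $j$ by Young's convolution inequality. Negative $k$ contribute the same amount, and Parseval's identity finishes the proof.
\end{proof}

\section{Large sieve for Ramanujan sums (1)}\label{ls1}

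In this section we prove \eqref{LS1}.

\subsection{A space of polynomials}
Take one variable $x_\ell$ for each prime power $\ell>1$, and consider the complex polynomials in these variables. Make the monomials orthogonal, with
\[
\Big\|\prod_\ell x_\ell^{a_\ell}\Big\|^2=\prod_\ell a_\ell!.
\]
If $P$ is a polynomial with real coefficients, the adjoint of multiplication by $P$ is the operator $P^*$ obtained by replacing each $x_\ell$ with $\partial/\partial x_\ell$.

Define real polynomials $h_n,g_n$ by the formal Dirichlet series
\[
L(s)=\sum_{\ell=p^j}\frac{x_\ell}{\sqrt j\,\ell^s},\qquad e^{L(s)}=\sum_n\frac{h_n}{n^s},\qquad e^{-L(s)}=\sum_n\frac{g_n}{n^s}.
\]
Thus $h_1=g_1=1$ and
\begin{equation}\label{inverse}
\sum_{mn=N}g_mh_n=0\qquad(N>1).
\end{equation}
Give the monomial $\prod x_\ell^{a_\ell}$ the weight $\prod\ell^{a_\ell}$. All monomials in $h_n$ and $g_n$ have weight $n$. Hence $h_n^*$ and $g_n^*$ annihilate every monomial whose weight is not divisible by $n$.

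The operator $e^{\pm L^*(s')}$ is the shift $x_\ell\mapsto x_\ell\pm j^{-1/2}\ell^{-s'}$, where $\ell=p^j$. It sends $L(s)$ to $L(s)\pm\log\zeta(s+s')$. Therefore, for $\epsilon,\epsilon'\in\{1,-1\}$,
\[
e^{\epsilon'L^*(s')}e^{\epsilon L(s)}=\zeta(s+s')^{\epsilon\epsilon'}e^{\epsilon L(s)}e^{\epsilon'L^*(s')}.
\]
Comparing coefficients gives the operator identities
\begin{equation}\label{comm}
h_m^*h_n=\sum_{j\mid(m,n)}h_{n/j}h_{m/j}^*,\qquad g_m^*g_n=\sum_{j\mid(m,n)}g_{n/j}g_{m/j}^*,
\end{equation}
and also $g_m^*h_n=\sum_{j\mid(m,n)}\mu(j)h_{n/j}g_{m/j}^*$. Applying these operators to the polynomial $1$, we get
\begin{equation}\label{lower}
h_m^*(h_n)=h_{n/m},\qquad g_m^*(h_n)=\mu(m)h_{n/m},
\end{equation}
where $h_{n/m}=0$ if $m\nmid n$. In particular $\langle h_n,h_m\rangle=\langle h_{n/m},1\rangle$, so the $h_n$ are orthonormal.

\subsection{Proof of \eqref{LS1}}
Let $W$ be the indicator function of $[X/(2Q),4X/Q]$. For $u>0$ define the mutually adjoint operators
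\[
T_u=\sum_{m,n}\frac{W(un/m)}{\sqrt{mn}}h_ng_m^*,\qquad T_u^*=\sum_{m,n}\frac{W(un/m)}{\sqrt{mn}}g_mh_n^*.
\]
On a given polynomial only finitely many terms act non-trivially, because the weights bound one index and the support of $W$ then bounds the other. By \eqref{lower},
\[
\langle T_uh_q,h_k\rangle=\sum_{m,n}\frac{W(un/m)}{\sqrt{mn}}\mu(m)\langle h_{q/m},h_{k/n}\rangle=\frac{c_q(k)}{\sqrt{qk}}W(uk/q).
\]
Put $Y=\sum_{q\sim Q}y_q\sqrt q\,h_q$. Bessel's inequality gives
\begin{equation}\label{compress}
\sum_{k\sim X}\frac1k\Big|\sum_{q\sim Q}y_qc_q(k)\Big|^2\le\|T_uY\|^2\qquad(1\le u\le2).
\end{equation}

For $v>0$ let
\[
R(v)=\sum_{m,n,m',n'}\frac{\langle g_{m'}h_nh_{n'}^*g_m^*Y,Y\rangle}{\sqrt{mnm'n'}}W(vn/m)W(vn'/m').
\]
Only terms with $mn'<2Q$ and $m'n<2Q$ occur. So $R$ is bounded and has compact support in $(0,\infty)$.

\medskip
\textsc{Claim 1}: We have
\begin{gather*}
\|T_uY\|^2=\sum_{j\ge1}\frac{R(uj)}j,\qquad\|T_u^*Y\|^2=\sum_{j\ge1}\frac{R(u/j)}j,\\
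\int_0^\infty R(v)\frac{dv}v=\|Y\|^2\log8.
\end{gather*}

\textsc{Proof of Claim 1}: The operator $T_u^*T_u$ is the sum of the terms
\[
\frac{W(un/m)W(un'/m')}{\sqrt{mnm'n'}}\,g_{m'}h_{n'}^*h_ng_m^*.
\]
Apply \eqref{comm} to $h_{n'}^*h_n$ and replace $n,n'$ by $jn,jn'$. This proves the first identity. The operator $T_uT_u^*$ has the same coefficients, attached to $h_ng_m^*g_{m'}h_{n'}^*$. Apply \eqref{comm} to $g_m^*g_{m'}$ and replace $m,m'$ by $jm,jm'$. This proves the second.

Finally, both $\sqrt{mnm'n'}$ and $\int W(vn/m)W(vn'/m')\,dv/v$ depend only on $N=m'n$ and $N'=mn'$. By \eqref{inverse}, the terms with given $N,N'$ cancel unless $N=N'=1$. The remaining term is $\|Y\|^2\int W(v)^2\,dv/v$. This proves Claim 1.

\medskip
\textsc{Claim 2}: There is a continuous function $\alpha>0$ on $(0,\infty)$ such that
\[
\sum_{j\ge1}\frac1j\Big(\alpha\big(\frac vj\big)+\alpha\big(\frac1{vj}\big)\Big)=\frac14\qquad(v>0).
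\]

\textsc{Proof of Claim 2}: Let $\kappa(v)=(v^{-1}-v^{-2})1_{v\ge1}$. The function
\[
\sum_{j\ge1}\frac{\kappa(v/j)}j=\sum_{j\le v}\Big(\frac1v-\frac j{v^2}\Big)
\]
is continuous, vanishes for $v\le1$, and tends to $1/2$ at infinity. Its derivative with respect to $\log v$, away from the integers, is
\[
\nu(v)=\frac{\lfloor v\rfloor(\lfloor v\rfloor+1-v)}{v^2}\ge0.
\]
Let $*$ denote multiplicative convolution with respect to $dv/v$, let $F^\vee(v)=F(1/v)$, and let $H=1_{[1,\infty)}$. We have shown that
\[
\sum_j\frac{\kappa(v/j)}j=(\nu*H)(v),\qquad\int_0^\infty\nu(v)\frac{dv}v=\frac12.
\]
Take $\alpha=\kappa*\nu^\vee$, which is continuous and positive. Then $\sum_j\alpha(v/j)/j=(\nu*\nu^\vee*H)(v)$. The same sum at $1/v$ equals $(\nu*\nu^\vee*H^\vee)(v)$. Since $H+H^\vee=1$ almost everywhere, the total is $1/4$. This proves Claim 2.

\medskip
The two claims and Fubini's theorem give the averaged anticommutation relation
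\[
\int_0^\infty\Big(\alpha(u)\|T_uY\|^2+\alpha(1/u)\|T_u^*Y\|^2\Big)\frac{du}u=\frac{\log8}4\|Y\|^2.
\]
Both terms of the integrand are non-negative, and $\alpha\gg1$ on $[1,2]$. Also $\|Y\|^2\le2Q\sum|y_q|^2$. Now \eqref{LS1} follows from \eqref{compress}.

\section{Large sieve for Ramanujan sums (2)}\label{ls2}

In this section we prove \eqref{LS2}. By duality it is enough to show that
\begin{equation}\label{dual}
\sum_{q\le Q}\frac1{\varphi(q)}\Big|\sum_ka_kc_q(k)\Big|^2\ll\frac{X\log X}{\log(X/Q)}
\end{equation}
whenever $(a_k)$ is supported on $k\sim X$ and $\sum|a_k|^2=1$.

The inner sum equals $\sum_{\delta\mid q}\delta\mu(q/\delta)\sum_na_{\delta n}$. Only $n\ge2$ occur, so we may insert
\[
1=\int_0^\infty n^{-\sigma}\sum_{\ell\mid n}\Lambda(\ell)\,d\sigma.
\]
Writing $m=\delta n/\ell$, we obtain
\begin{equation}\label{deform}
\sum_ka_kc_q(k)=\int_0^\infty\sum_mb_\sigma(m)c_{q,1+\sigma}(m)\,d\sigma,\qquad b_\sigma(m)=\sum_\ell\frac{\Lambda(\ell)a_{\ell m}}{(\ell m)^\sigma}.
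\end{equation}

Put $\mathcal L=\log(2X)$ and $\tau=\min\{\sigma,1/2\}$. For $k\sim X$, Chebyshev's bound gives
\[
\sum_{\ell\mid k}\frac{\Lambda(\ell)}{\ell^\sigma}\le\sum_{\ell\le\mathcal L}\frac{\Lambda(\ell)}{\ell^\tau}+\frac{\log k}{\mathcal L^\tau}\ll\mathcal L^{1-\tau}.
\]
By the Cauchy-Schwarz inequality and $\sum_{\ell<2X/m}\Lambda(\ell)\ll X/m$, it follows that
\begin{equation}\label{bs}
\sum_mm^{1+\sigma}|b_\sigma(m)|^2\ll X\sum_k\frac{|a_k|^2}{k^\sigma}\sum_{\ell\mid k}\frac{\Lambda(\ell)}{\ell^\sigma}\ll X^{1-\sigma}\mathcal L^{1-\tau}.
\end{equation}
Next, for $q\le Q$,
\begin{equation}\label{jordan}
\frac{J_{1+\sigma}(q)}{\varphi(q)}=q^\sigma\prod_{p\mid q}\Big(1+\frac{1-p^{-\sigma}}{p-1}\Big)\ll Q^\sigma\mathcal L^\tau.
\end{equation}
For $\sigma\le1/2$ this follows from $1-p^{-\sigma}\le\sigma\log p$ and $\sum_{p\mid q}\frac{\log p}{p-1}\le\log\mathcal L+O(1)$. For $\sigma>1/2$ it follows from $q/\varphi(q)\ll\mathcal L^{1/2}$.

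Combining \eqref{B1}, \eqref{bs} and \eqref{jordan}, we get
\[
\sum_{q\le Q}\frac1{\varphi(q)}\Big|\sum_mb_\sigma(m)c_{q,1+\sigma}(m)\Big|^2\ll\Big(1+\frac1\sigma\Big)\Big(\frac QX\Big)^\sigma X\mathcal L.
\]
By \eqref{deform} and Minkowski's inequality, the left hand side of \eqref{dual} is
\[
\ll X\mathcal L\Big(\int_0^\infty(1+\sigma^{-1/2})(Q/X)^{\sigma/2}\,d\sigma\Big)^2\ll\frac{X\log X}{\log(X/Q)}.
\]
The proof of Theorem \ref{sieve} is complete.

\section{One-dimensional case}\label{dimone}

\subsection{Proof of Theorem \ref{one}}
Suppose first that $\psi$ has finite support. By \eqref{cs} we have to bound $V_1=\|\sum_nf_n\|_2^2$. We use Lemma \ref{reduce} with $\mathcal A$ the whole support.

Case (i): If $n\in\mathcal A_i$, then $n^{1+\theta}\le1/\Delta_n<2^{i+1}$. Hence
\[
n\le Q:=2^{(i+1)(1-\theta/2)}.
\]
Let $X=2^j$. If $1+|i-j|\le(i+1)\theta/4$, then
\[
\log_2(X/Q)\ge(i+1)\theta/4\ge1,\qquad j\le2(i+1).
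\]
So \eqref{LS2} gives \eqref{hyp} with $b_n=\varphi(n)$ and $K\ll1/\theta$. Otherwise $i+j+2\ll(1+|i-j|)/\theta$, and the dual of \eqref{B2}, with $N=2^{i+j+2}$, gives the same conclusion. Lemma \ref{reduce} yields $V_1\ll S/\theta$.

Case (ii): If $m<n$ both lie in $\mathcal A_i$, then $n/m\le\Delta_m/\Delta_n<2$. So \eqref{LS1} gives \eqref{hyp} with $b_n=n$ and $K\ll1$. Lemma \ref{reduce} yields $V_1\ll\sum_n\psi(n)$. Only monotonicity on the support was used here.

For general support, apply these bounds and \eqref{cs} to $\psi1_{[1,N]}$, and let $N\to\infty$. This proves the theorem.

\subsection{Proof of Proposition \ref{small}}
We have
\[
0\le2S-\lambda(Z)\le\sum_{m<n}\lambda(\E_m\cap\E_n).
\]
Let $t_j=2^j\log(1/S)$. For each pair $m<n$, let $j\ge0$ be least with $L_{t_j}<1$. Then $e^{L_D}\ll\log t_j$ by Mertens' theorem, and $e^{L_D}\le e$ if $D>t_j$. By \eqref{pv}, the pairs with $j=0$ or $D>t_j$ contribute $O(S^2\log t_0)$. The other pairs have $D\le t_j$ and $L_{t_{j-1}}\ge1$. By \eqref{kmy} they contribute
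\[
\ll S^{3/2}\sum_{j\ge1}e^{-t_{j-1}}t_j^{1/2}\log t_j\ll S^2.
\]

For sharpness, let $P$ be the product of all primes up to a large bound. Take $\psi(1)=2/P$, $\psi(P)=1/\varphi(P)$, and $\psi=0$ elsewhere. Then $S=3/P$. The two arcs of $\E_P$ around $\pm1/P$ lie in $\E_1$, so
\[
2S-\lambda(Z)\ge\frac4{P\varphi(P)}\gg S^2\log\log(1/S).
\]

\section{Higher-dimensional case}\label{dimhigh}

We now prove Theorem \ref{high}. The terms $V_s$ with $s<d$ in \eqref{cs} are controlled by \eqref{LS1}. The term $V_d$ needs a separate mean value estimate, which we establish first.

\subsection{A mean value estimate}
For $v\ge1$ put $P_v(t)=\prod_{p\mid v}(1-p^{it})$. For $v>1$ and a function $h$ on $\mathbb R$, put
\[
I_v(h)=\int_{\mathbb R}h(t)P_v(t)\frac{dt}t,\qquad\|h\|_*^2=\int_{\mathbb R}|h(t)|^2(1+t^2)^3\,dt.
\]
Let
\[
\beta_p(t)=1-\frac{1-p^{it}}{p-1},\qquad\text{so that}\qquad|\beta_p(t)|^2=1-\frac{p-2}{(p-1)^2}|1-p^{it}|^2.
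\]
Thus $|\beta_p|\le1$ for all $p$, and $|\beta_p|\ge1/2$ for $p\ge5$.

The next lemma is related to the mean square bound for truncated M\"obius divisor sums in \cite{DIT}. Its proof extracts one prime factor, a device familiar from Hooley's work \cite{Hoo}.

\begin{lemma}\label{mean}
Let $\mathcal P$ be a finite set of primes, and let $\varepsilon_p$ be continuous functions with $|\varepsilon_p|\le6/p$. Put $B_v=\prod_{p\in\mathcal P}(\beta_p+1_{p\mid v}\varepsilon_p)$. Then for $V>0$ and $\|h\|_*<\infty$,
\[
\sum_{1<v\le V}|I_v(hB_v)|^2\ll V\Big\|h\prod_{p\in\mathcal P,\ p\ge5}\beta_p\Big\|_*^2.
\]
\end{lemma}

\begin{proof}
We may assume $V\ge2$, and we proceed in four steps.

Step 1: a logarithmic average. Put $K_v(h)=I_v(v^{-it}h)$. For $1<v\le V$ the partial sums of $c_v$ are at most $v^2$ in absolute value. Partial summation gives
\[
\zeta(1+it)v^{-it}P_v(t)=\sum_{k\ge1}\frac{c_v(k)}{k^{1+it}}=\sum_{k\le V^3}\frac{c_v(k)}{k^{1+it}}+O\Big(\frac{1+|t|}V\Big).
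\]
By \eqref{zeta} it follows that
\[
K_v(h)=\sum_{k\le V^3}\frac{c_v(k)H(k)}k+O\Big(\frac1V\int|h|(1+|t|)\,dt\Big),
\]
where $H(x)=\int h(t)x^{-it}(t\zeta(1+it))^{-1}dt$. By \eqref{sob} and Plancherel's theorem, $\sum_k|H(k)|^2/k\ll\int|h|^2(1+t^2)\,dt$. Now \eqref{B2} gives
\begin{equation}\label{logav}
\sum_{1<v\le V}\frac{|K_v(h)|^2}v\ll\log V\int|h|^2(1+t^2)^2\,dt.
\end{equation}

Step 2: squarefree $v$. We show that
\begin{equation}\label{sqfree}
\sum_{1<v\le V}\mu^2(v)|I_v(h)|^2\ll V\|h\|_*^2.
\end{equation}
Since $|P_v(t)|\le2^{\omega(v)}\min\{1,|t|\log v\}$, every $v>1$ satisfies
\begin{equation}\label{triv}
|I_v(h)|^2\ll4^{\omega(v)}(\log v)\|h\|_*^2.
\end{equation}
So the primes contribute an acceptable amount to \eqref{sqfree}. For the other $v$ it is enough to treat a range $v\sim V$.

Let $v=pl$ be squarefree, with $l>1$. Then
\[
P_v(t)=P_l(t)-v^{it}l^{-it}P_l(t),\qquad P_l(-t)=\mu(l)l^{-it}P_l(t).
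\]
Hence $|I_v(h)|\le M_l$, where
\[
M_l=|K_l(h(-t))|+\sup_{V\le y\le2V}|K_l(y^{it}h)|.
\]
Use $\log V\le\sum_{p\mid v}\log p$. The composite squarefree $v\sim V$ then contribute at most
\[
\frac1{\log V}\sum_{1<l\le V}M_l^2\sum_{p<2V/l}\log p\ll\frac V{\log V}\sum_{1<l\le V}\frac{M_l^2}l.
\]
This is $O(V\|h\|_*^2)$ by \eqref{sob} and \eqref{logav}.

Step 3: multiples of a squarefree number $a$. We show that
\begin{equation}\label{mult}
\sum_{1<v\le V,\ a\mid v}|I_v(h)|^2\ll Va^{-1/2}\|h\|_*^2.
\end{equation}
Write $v=bv'$, where $v'$ is the product of the primes $p\nmid a$ that divide $v$ exactly once. If $v'>1$, then $I_v(h)=I_{v'}(P_bh)$ and \eqref{sqfree} applies. If $v'=1$, use \eqref{triv}. A fixed $b\le V$ therefore contributes
\[
\ll4^{\omega(b)}\log(2b)\frac Vb\|h\|_*^2\ll Vb^{-3/4}\|h\|_*^2.
\]
Each $b$ is the product of a squarefull number and a number with exactly the same prime factors as $a$. Hence $\sum_bb^{-3/4}\ll\prod_{p\mid a}(p^{3/4}-1)^{-1}\ll a^{-1/2}$, which proves \eqref{mult}.

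Step 4: expansion of $B_v$. We have $B_v=\sum_{a\mid v}B^{(a)}$, where $a$ runs over products of distinct primes in $\mathcal P$ and
\[
B^{(a)}=\prod_{p\mid a}\varepsilon_p\prod_{p\in\mathcal P,\ p\nmid a}\beta_p,\qquad|B^{(a)}|\le\frac{12^{\omega(a)}}a\prod_{p\in\mathcal P,\ p\ge5}|\beta_p|.
\]
The lemma follows from \eqref{mult} and Minkowski's inequality, because $\sum_a12^{\omega(a)}a^{-5/4}$ converges.
\end{proof}

\subsection{Correlations of Ramanujan sums}
For $q\ne r$ the function $c_qc_r$ is periodic with mean zero. So the series
\[
D_{q,r}(t)=\sum_{k\ge1}c_q(k)c_r(k)k^{-1-it}
\]
converges, and its partial sums are $O_{q,r}(1+|t|)$.

\begin{lemma}\label{corr}
For $q\in\mathbb N$, $R\ge1$ and any $h$ for which the right hand side is finite,
\[
\sum_{r\sim R,\ r\ne q}\Big|\int h(t)D_{q,r}(t)\,dt\Big|^2\ll R\,\frac{\varphi(q)^2}q\int|h|^2(1+t^2)^6\,dt.
\]
\end{lemma}

\begin{proof}
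For $\operatorname{Re}s>1$,
\[
\sum_k\frac{c_q(k)c_r(k)}{k^s}=\zeta(s)\sum_{\delta\mid q,\ \delta'\mid r}\mu(q/\delta)\mu(r/\delta')\frac{\delta\delta'}{[\delta,\delta']^s}.
\]
The finite sum is a product over the primes dividing $qr$. Let $a\le b$ be the exponents of $p$ in $q$ and $r$, in increasing order. At $s=1+it$ the factor at $p$ is $\varphi(p^a)p^{-ibt}(1-p^{it})$ if $a<b$, and $\varphi(p^a)p^{-ibt}\beta_p(t)$ if $a=b$.

Write $g=(q,r)$, $q=gu$ and $r=gv$. By continuity, for $t\ne0$,
\[
D_{q,r}(t)=\zeta(1+it)\varphi(g)(qv)^{-it}P_u(t)P_v(t)\prod_{p\mid q,\ p\nmid uv}\beta_p(t).
\]
Note that $\varphi(g)\le\varphi(q)/\varphi(u)$. Put $h_1(t)=h(t)\,t\zeta(1+it)q^{-it}$, so that $|h_1|\ll|h|(1+t^2)$.

Case 1: $v>1$. Fix $u$, so that $v\sim Ru/q$. The integral in the lemma is $\varphi(g)I_v(v^{-it}h_1P_uB_v)$, where $\mathcal P=\{p:p\mid q,\ p\nmid u\}$ and $\varepsilon_p=1-\beta_p$. By \eqref{sob}, the factor $v^{-it}$ may be replaced by $y^{-it}$ with $y$ independent of $v$, at the cost of a further weight $1+t^2$. Lemma \ref{mean} then bounds the total contribution by a constant times
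\[
R\,\frac{\varphi(q)^2}q\int|h|^2(1+t^2)^6\sum_{u\mid q}\frac{u|P_u(t)|^2}{\varphi(u)^2}\prod_{p\mid q,\ p\nmid6u}|\beta_p(t)|^2\,dt.
\]
The sum over $u$ is a product over $p\mid q$. The factors at $2$ and $3$ are bounded. The factor at $p\ge5$ is at most
\[
|\beta_p(t)|^2+|1-p^{it}|^2\sum_{j\ge1}\frac{p^j}{\varphi(p^j)^2}=1+O(p^{-2}).
\]
So the sum over $u$ is $O(1)$, as required.

Case 2: $v=1$. Now $u>1$ and $q/(2R)<u\le q/R$. Take $\mathcal P=\{p:p\mid q\}$ and $\varepsilon_p=p/(p-1)-\beta_p$, so that $|\varepsilon_p|\le3/(p-1)\le6/p$ and
\[
B_u=\frac u{\varphi(u)}\prod_{p\mid q,\ p\nmid u}\beta_p.
\]
The integral has absolute value at most $\varphi(q)|I_u(h_1B_u)|/u$. By Lemma \ref{mean} the contribution is $\ll\varphi(q)^2(R/q)^2(q/R)\|h_1\|_*^2$, which is acceptable.
\end{proof}

\subsection{Proof of Theorem \ref{high}}
By truncation we may assume that $\psi$ has finite support. By \eqref{cs} it suffices to prove $V_s\ll S_d$ for $1\le s\le d$.

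\medskip
\textsc{Claim 3}: For all $z_n\in\mathbb C$ we have $\|\sum_nz_nf_n\|_2^2\ll\sum_n|z_n|^2$.

\textsc{Proof of Claim 3}: Let $\mathcal A=\{n:\eta/2<\psi(n)\le\eta\}$. Each $\mathcal A_i$ lies in two adjacent dyadic intervals. So \eqref{LS1} gives \eqref{hyp} with $b_n=n$ and $K\ll1$. By Lemma \ref{reduce},
\[
\Big\|\sum_{n\in\mathcal A}z_nf_n\Big\|_2\ll\eta^{1/2}\Big(\sum_n|z_n|^2\Big)^{1/2}.
\]
Summing over $\eta=1/2,1/4,\dots$ proves Claim 3.

\medskip
\textsc{Claim 4}: For each $m$ in the support of $\psi$,
\[
\sum_{n:\ 0<\psi(n)\le\psi(m)}G(m,n)^2\ll\rho_m^2.
\]

\textsc{Proof of Claim 4}: The term $n=m$ is at most $\rho_m^2$. For $\Delta>0$ put
\[
W_\Delta(x)=x\Delta_m\Delta\,\widehat w(x\Delta_m)\widehat w(x\Delta),\qquad h_\Delta(t)=\frac1\pi\int_0^\infty W_\Delta(x)x^{it}\frac{dx}x.
\]
For $n\ne m$, Parseval's identity and Mellin inversion give
\[
G(m,n)=2\sum_{k\ge1}\frac{c_m(k)c_n(k)}kW_{\Delta_n}(k)=\int h_{\Delta_n}(t)D_{m,n}(t)\,dt.
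\]
Since $\widehat w$ is a Schwartz function, integration by parts in $\log x$ shows that
\[
|h_\Delta(t)|+|\Delta\partial_\Delta h_\Delta(t)|\ll\min\{\Delta_m,\Delta\}(1+t^2)^{-4}.
\]

Consider the $n\ne m$ with $n\sim R$ and $\eta/2<\psi(n)\le\eta$. They satisfy $\eta/(4R)<\Delta_n\le\eta/R$. By \eqref{sob} in the variable $\Delta$ and Lemma \ref{corr}, they contribute
\[
\ll R\,\frac{\varphi(m)^2}m\min\{\Delta_m,\eta/R\}^2.
\]
The sum over $R=1,2,4,\dots$ is $O(\eta\Delta_m\varphi(m)^2/m)$. The sum of this over $\eta=\psi(m),\psi(m)/2,\dots$ is $O(\rho_m^2)$. This proves Claim 4.

\medskip
For $1\le s<d$, apply Claim 3 in the variable $x_1$ and use $\|f_n\|_2^2\le\rho_n\le1$. We get
\[
V_s=\int\Big|\sum_n\rho_n^{d-s}f_n(x_1)\cdots f_n(x_s)\Big|^2d\lambda_s\ll\sum_n\rho_n^{2d-s-1}\le S_d.
\]
For $s=d$, use the symmetry of $G$, the bound $|G(m,n)|\le\rho_m$ and Claim 4. We get
\[
V_d\le2\sum_m\rho_m^{d-2}\sum_{n:\ 0<\psi(n)\le\psi(m)}G(m,n)^2\ll S_d.
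\]
The proof of Theorem \ref{high} is complete.

\section{Examples}\label{ex}

\subsection{Proof of Proposition \ref{sharp}}
The orders of $S$ and $S_d$ follow from $\sum_{n\sim N}\varphi(n)/n\asymp N$ and H\"older's inequality.

Let $b/r$ be a reduced fraction with $r\le N^\theta$, and let $|x-b/r|<1/(4rN)$. A reduced fraction $a/n$ with $n\sim N$ is different from $b/r$, so
\[
\Big|x-\frac an\Big|>\frac1{rn}-\frac1{4rN}\ge\frac1{2rn}\ge\frac{\psi(n)}n.
\]
Hence $x\notin Z$. These arcs around the fractions $b/r$ are disjoint, and their total length is
\[
\sum_{r\le N^\theta}\frac{\varphi(r)}{2rN}\gg N^{\theta-1}.
\]
The assertion for general $d$ follows from $\lambda_d(Z_d)\le\lambda(Z)$.

\subsection{Proof of Theorem \ref{counter}}
We start from a multiplicative box, as in G\'al's extremal examples for GCD sums \cite{Gal}, and cut it with a multiplicative function.

Let $y_0\ge5$ be a constant to be chosen, and let $y$ be large. Let $p_1<\dots<p_K$ be the primes in $(y_0,y]$. On the integers composed of these primes, define a completely multiplicative function by $\chi(p_j)=i^j$. Put
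\[
\mathcal B=\Big\{\prod_jp_j^{a_j}:1\le a_j\le4K^2\Big\}.
\]
Take $\psi=\eta$ on $\mathcal B$, with $\eta\in[1/8,1/4]$ to be chosen, and let $F=\sum_{n\in\mathcal B}\chi(n)1_{\E_n}$. For $k\in\mathcal B$, expanding the Ramanujan sum gives
\begin{align*}
\widehat F(k)&=\sum_{n\in\mathcal B}\chi(n)c_n(k)\frac{\sin(2\pi\eta k/n)}{\pi k}\\
&=\chi(k)\sum_{\substack{m,\ l\mid k\\km/l\in\mathcal B}}\frac{\mu(m)\chi(m)\overline{\chi(l)}}{\pi l}\sin(2\pi\eta l/m).
\end{align*}
Let $A(\eta)$ be the last sum extended over all $m,l$ composed of $p_1,\dots,p_K$. It converges absolutely.

Call $k\in\mathcal B$ good if all its exponents lie in $[K,4K^2-1]$. At least three quarters of $\mathcal B$ is good. For good $k$, the sum for $\widehat F(k)$ includes all squarefree $m$ and all $l$ whose exponents are less than $K$. Therefore
\begin{equation}\label{good}
\widehat F(k)=\chi(k)A(\eta)+O(K4^Ky_0^{-K}).
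\end{equation}

Fix a smooth probability density $\varrho$ supported in $[1/8,1/4]$, and put
\[
W(x)=\int\varrho(\eta)\frac{\sin(2\pi\eta x)}{\pi\sqrt x}\,d\eta.
\]
Then $W(1)>0$, and $W(x)=\int h(t)x^{-it}dt$ for a fixed Schwartz function $h$. Hence
\[
\int\varrho(\eta)A(\eta)\,d\eta=\int h(t)\prod_{y_0<p\le y}\frac{1-\chi(p)p^{-1/2+it}}{1-\overline{\chi(p)}p^{-1/2-it}}\,dt.
\]
The product equals
\[
\exp\Big(-2i\operatorname{Im}\sum_{a\ge1}\frac1a\sum_{y_0<p\le y}\chi(p)^ap^{a(it-1/2)}\Big).
\]
The partial sums of $\chi(p_j)$ and of $\chi(p_j)^2$ are bounded. Use partial summation for $a=1,2$ and the trivial bound for $a\ge3$. This shows that the product is $1+O((1+|t|)y_0^{-1/2})$, and so the integral is $W(1)+O(y_0^{-1/2})$.

Fix $y_0$ large enough. Then for each $y$ there is an $\eta\in[1/8,1/4]$ with $|A(\eta)|\gg1$. By \eqref{good} and Parseval's identity, the variance of $F$ is $\gg|\mathcal B|$ for large $y$.

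The function $\chi$ divides $\mathcal B$ into four classes of equal size. By the triangle inequality, for one class $\mathcal B'$ the variance of $\sum_{n\in\mathcal B'}1_{\E_n}$ is $\gg|\mathcal B|$. For $\psi=\eta1_{\mathcal B'}$, Mertens' theorem gives $S\asymp|\mathcal B|/\log y$. Since $\log|\mathcal B|\asymp y$, we have $S\to\infty$ and $\log\log S\asymp\log y$. This proves Theorem \ref{counter}.

\section{Further questions}\label{further}

The case $d=1$ of Conjecture \ref{conj} remains open. Our results do restrict a possible counterexample. For any $\psi:\mathbb N\to[0,1/2]$, Theorem \ref{one} applied to a restriction of $\psi$ gives
\[
\big(1-\lambda(Z)\big)\sum_{n:\ \psi(n)\le n^{-\theta}}\frac{\psi(n)\varphi(n)}n\ll\frac1\theta\qquad(0<\theta\le1).
\]
So if $(1-\lambda(Z))S$ tends to infinity along a sequence of functions, then for each fixed $\theta$ almost all of $S$ comes from integers with $\psi(n)>n^{-\theta}$. By Theorem \ref{counter}, a proof of the conjecture cannot proceed by bounding the variance of the counting function by $O(S)$.

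The true size of that variance is a separate question. Theorem \ref{counter} and \cite{KMY} place its maximal order between $S\log\log S$ and $S^{1+o(1)}$.

\end{document}
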